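\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
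\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Embedding Problems with Kernel of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over an infinite field of positive characteristic, every finite split embedding problem whose kernel is nilpotent of class two has a regular solution. For these fields and kernels this proves the conjecture of D\`ebes and Deschamps, and the conjecture of Bary-Soroker and Paran on the absolute Galois group of a fully Hilbertian field. The field need not be ample, and the action on the kernel is arbitrary. We deduce the Beckmann--Black conjecture over the same fields for all $3$-Engel groups. The covers are built from additive polynomials, without patching.
\end{abstract}
\maketitle

\section{Introduction}

A finite embedding problem for a field $K$ consists of a finite Galois extension $L/K$, with group $G$, and an epimorphism of finite groups $\alpha\colon E\to G$. A solution is a Galois extension $M/K$ with group $E$ that contains $L$ and induces $\alpha$. A regular solution is a solution $M$ of the corresponding problem for $L(t)/K(t)$ such that $M/L$ is regular. The problem is split if $\alpha$ has a section.

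D\`ebes and Deschamps \cite{DD} conjecture that every finite split embedding problem over every field has a regular solution. Over a Hilbertian field, a regular solution specializes to a solution. Bary-Soroker and Paran \cite{BP} single out the \emph{fully Hilbertian} fields, over which it specializes to $|K|$ solutions that are independent, that is, linearly disjoint over $L$. They show that all function fields are fully Hilbertian. They also conjecture \cite[\S2.4]{BP} that the absolute Galois group of a fully Hilbertian field $K$ is semi-free: every non-trivial finite split embedding problem should have $|K|$ independent solutions.

The known cases of these conjectures restrict either the field or the kernel $N=\ker\alpha$. On the side of fields, Pop \cite{Pop} proves the D\`ebes--Deschamps conjecture for ample fields by patching; see \cite{BF} for a survey. Over a global field, Shafarevich solves all split problems with nilpotent kernel by class field theory \cite[Theorem~14]{SW}. Neither method applies to a general embedding problem over the function field of a surface, such as $\overline{\bbF}_p(x,y)$. It does not help that this field contains an ample field, since $L/K$ need not come from a curve.

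On the side of kernels, the classical cases are abelian groups (Ikeda's theorem), $p$-groups in characteristic $p$, and groups whose composition factors are non-abelian and have GAR realizations; see \cite[Chapter~16]{FJ} and \cite[Chapter~IV]{MM}. Ikeda's theorem is the source of the one case of their conjecture that Bary-Soroker and Paran prove for all fully Hilbertian fields. It cannot be iterated to reach nilpotent kernels. After the problem is solved modulo $[N,N]$, what remains is a non-split problem with an obstruction in $H^2$.

In this work we remove that obstruction, in positive characteristic, when $N$ has class two. The full conjectures remain open. Our method says nothing about characteristic zero, and it does not treat a general kernel of class three (Remark~\ref{rem:limits}).

\subsection{Regular solutions}

\begin{theorem}\label{IT:split}
Let $K$ be an infinite field of positive characteristic. Then every finite split embedding problem for $K$ whose kernel is nilpotent of class at most two has a regular solution.
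\end{theorem}

The orders of $N$ and $G$ need not be coprime, $N$ may have even order, and $K$ need not contain any roots of unity. We know of no earlier result that covers all such kernels over $\overline{\bbF}_p(x,y)$, even without the requirement of regularity.

\begin{example}
Let $\ell\neq\operatorname{char}K$ be an odd prime and let $A=\bbF_\ell^n$, $n\geq2$. Let $N$ be the set $A\times\bigwedge^2A$ with the product $(a,z)(a',z')=(a+a',z+z'+a\wedge a')$. Let $G$ be any irreducible subgroup of $\GL_n(\bbF_\ell)$. Every proper $G$-invariant subgroup of $N$ is central, so $N\rtimes G$ cannot be built up from $G$ by adjoining abelian subgroups that are normalized at each step. Theorem~\ref{IT:split} solves $N\rtimes G\to G$ regularly for every $G$-extension of $K$.
\end{example}

We prove a more precise statement. Let $O_p(N)$ be the largest normal $p$-subgroup of a finite group $N$. We say that $N$ has \textbf{class two modulo $p$} if $N/O_p(N)$ is nilpotent of class at most two. A weak solution of an embedding problem is a homomorphism $\Gal(K)\to E$ that lifts the restriction map $\Gal(K)\to G$. Every split problem has one.

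\begin{theorem}\label{IT:main}
Let $K$ be an infinite field of characteristic $p>0$. Consider a finite embedding problem for $K$ whose kernel has class two modulo $p$, and let $\theta_0$ be a weak solution. Then there is a regular solution that is unramified at $t=0$ and specializes there to $\theta_0$.
\end{theorem}

\subsection{Fully Hilbertian fields}

The next result is the conjecture of Bary-Soroker and Paran for our kernels. It applies to every finitely generated transcendental extension of every field of characteristic $p$.

\begin{theorem}\label{IT:hilbertian}
Let $K$ be a Hilbertian field of characteristic $p>0$. Let $L/K$ be a finite Galois extension whose group $G$ acts on a finite group $N\ne1$ of class two modulo $p$. Then the embedding problem $N\rtimes G\to G$ has a solution. If $K$ is fully Hilbertian, then it has $|K|$ independent solutions, and $L$ lies in a Galois extension of $K$ with group $N^{|K|}\rtimes G$.
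\end{theorem}

\subsection{Further applications}

The Beckmann--Black conjecture \cite{Be,Bl} predicts that every Galois extension of $K$ with group $E$ is a specialization of a regular extension of $K(t)$ with group $E$. It is known, for example, for abelian groups \cite{De} and over ample fields \cite{CT,MB}. Since Theorem~\ref{IT:main} prescribes a fiber, it can be applied repeatedly. This gives the following two results.

\begin{theorem}\label{IT:BB}
Let $K$ be an infinite field of characteristic $p>0$. The Beckmann--Black conjecture holds over $K$ for every finite group generated by normal subgroups of class two modulo $p$. In particular, it holds for all finite $3$-Engel groups, and so for all finite groups of class at most three.
\end{theorem}

\begin{theorem}\label{IT:solvable}
Let $K$ be an infinite field of characteristic $p>0$. A finite embedding problem $E\to G$ for $K$ with solvable kernel $N$ has a regular solution if the following two conditions hold.
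\begin{enumerate}
\item For each prime $\ell\neq p$, the Sylow $\ell$-subgroups of $N$ have class at most two.
\item For each prime $\ell$ that divides both $|N|$ and $|G|$, we have $\cd_\ell\Gal(K)\leq1$.
\end{enumerate}
\end{theorem}

We also obtain Hilbert's irreducibility theorem for the homogeneous spaces of $\GL_n$ that have a rational point and a finite \'etale stabilizer of class two (Corollary~\ref{cor:HP}).

\subsection{The method}

As in the Scholz--Reichardt method \cite[Chapter~2]{SeT}, we look for a solution modulo $[N,N]$ whose decomposition groups at the branch points are as small as possible. By Kummer theory this calls for functions $x_\omega\in L(t)$, permuted freely by $\Gal(L/K)$, such that at each branch point all the $x_\omega$ are powers of one function, up to $m$-th powers. Here $m$ is the exponent of $N$. The difficulty is that the $x_\omega$ include conjugates of one another, so they cannot be chosen one at a time.

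In characteristic $p$ the equations
\[
x_\omega^p-x_\omega=u_\omega^m\lambda\qquad(\omega\in\Omega)
\]
force the required local condition. For general $u_\omega\in L$ they define a curve that becomes an affine line over the perfect closure of $K$, however large $\Omega$ is. We prove this in Section~\ref{sec:additive}, using Ore's adjoint of an additive polynomial.

Some branch points are fixed by part of $\Gal(L/K)$, and these may still obstruct. We deal with them in Section~\ref{sec:tame} by enlarging $L$ in advance, using the fact that $\Gal(K)$ is torsion-free. Section~\ref{sec:wild} adds the normal $p$-subgroup, and Section~\ref{sec:app} contains the applications.

\section{Embedding problems and liftings}\label{sec:liftings}

\subsection{Liftings}

We write $K_s$ for a separable closure of $K$ and $\Gal(K)=\Gal(K_s/K)$. All homomorphisms are continuous. Let $\res\colon\Gal(K(t))\to\Gal(K)$ be the restriction map. Fix a decomposition group $D\leq\Gal(K(t))$ at $t=0$, and identify it with $\Gal(K((t)))$.

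\begin{definition}
Let $E$ be a finite group and $\theta_0\colon\Gal(K)\to E$ a homomorphism. A \textbf{lifting} of $\theta_0$ is a homomorphism $\theta\colon\Gal(K(t))\to E$ that agrees with $\theta_0\circ\res$ on $D$. The \textbf{geometric group} of $\theta$ is $\theta(\Gal(K_s(t)))$.
\end{definition}

Thus a lifting is unramified at $t=0$ and specializes there to $\theta_0$. Let $N$ be its geometric group. Since $\Gal(K(t))=\Gal(K_s(t))\cdot D$, we have $\im\theta=N\cdot\im\theta_0$, and $\theta\equiv\theta_0\circ\res$ modulo $N$. In particular, if $\theta_0$ is a weak solution of an embedding problem with kernel $N$, then $\theta$ is a regular solution. So Theorems~\ref{IT:split} and~\ref{IT:main} follow from the next statement, which we prove in Section~\ref{sec:wild}.

\begin{theorem}\label{thm:lifting}
Let $K$ be an infinite field of characteristic $p>0$ and let $\theta_0\colon\Gal(K)\to E$ be a homomorphism to a finite group. Let $N\leq E$ be a subgroup of class two modulo $p$ that is normalized by $\im\theta_0$. Then $\theta_0$ has a lifting with geometric group $N$.
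\end{theorem}

\begin{remark}\label{rem:perfect}
Let $K_{ins}$ be the perfect closure of $K$. The extension $K_{ins}(t)/K(t)$ is purely inseparable. Hence restriction identifies $\Gal(K_{ins}(t))$ with $\Gal(K(t))$, compatibly with $\res$ and with decomposition groups. Liftings over $K$ and over $K_{ins}$ are therefore the same, and have the same geometric groups.
\end{remark}

\subsection{Composition of liftings}

We use the following form of Hilbert's irreducibility theorem \cite[Proposition~13.2.1]{FJ}. If $k$ is an infinite field, then every separable Hilbert subset of $k(s)$ contains all $a+bs$ with $(a,b)\in k^2$ outside the zero set of some nonzero polynomial.

\begin{lemma}\label{lem:compose}
Let $K$ be an infinite field. Let $\theta_1\colon\Gal(K(s))\to E$ be a lifting of $\theta_0\colon\Gal(K)\to E$ with geometric group $N_1$. Let $\theta_2\colon\Gal(K(s)(t))\to E$ be a lifting of $\theta_1$ with geometric group $N_2$. Then $\theta_0$ has a lifting with geometric group $N_2N_1$.
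\end{lemma}

\begin{proof}
We may assume that $\theta_2$ is surjective. The image of $\Gal(K_s(s,t))$ under $\theta_2$ is $N_2N_1$, so this group is normal in $E$. The map $\theta_2$ defines an $E$-torsor over an open neighborhood of $0$ in $\bbA^1_{K(s)}$. For $f\in K(s)$ in this neighborhood, the fiber at $t=f$ gives a homomorphism $\phi_f\colon\Gal(K(s))\to E$, defined up to conjugation. We have $\phi_0=\theta_1$.

By Krasner's lemma there is an $r$ such that the fibers at $f$ and at $0$ are isomorphic over $K((s))$ whenever $\ord_s f\geq r$. For such $f$, a conjugate of $\phi_f$ agrees with $\theta_1$ on $\Gal(K((s)))$, and so is a lifting of $\theta_0$.

Now apply Hilbert's theorem over $K_s(s)$ to the variable $t/s^r$. It gives a nonzero polynomial $g$ over $K_s$ such that $\phi_f(\Gal(K_s(s)))=N_2N_1$ whenever $f=s^r(a+bs)$ and $g(a,b)\neq0$. Since $K$ is infinite, we can take $a,b\in K$.
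\end{proof}

\subsection{Cohomological facts}

Let $F$ be a field and let $1\to Z\to N\to A\to1$ be a central extension of finite groups on which $\Gal(F)$ acts. We need the following from \cite[Chapter~I, \S5.7]{SeG}.

\begin{itemize}
\item[(C1)] There is a map $\Delta\colon H^1(F,A)\to H^2(F,Z)$, compatible with restriction and inflation, such that a class $a$ lifts to $H^1(F,N)$ if and only if $\Delta(a)=0$. The group $H^1(F,Z)$ acts on $H^1(F,N)$ by multiplication of cocycles, and its orbits are the non-empty fibers over $H^1(F,A)$.
\end{itemize}

Next let $K$ be a perfect field, let $F=K(t)$, and let $Z$ be a finite $\Gal(K)$-module killed by an integer $m$ prime to $\operatorname{char}K$. For a closed point $\pfrak$ of $\bbA^1_K$, let $F_\pfrak$ be the completion and $k_\pfrak$ the residue field. We need the following from \cite[Part~1, \S\S7 and~9]{GMS}; see also \cite[Chapter~II, Appendix]{SeG}.

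\begin{itemize}
\item[(C2)] For $i\geq1$ there is an exact sequence
\[
0\to H^i(k_\pfrak,Z)\to H^i(F_\pfrak,Z)\xrightarrow{\ \partial_\pfrak\ }H^{i-1}(k_\pfrak,\Hom(\mu_m,Z))\to0 .
\]
If $h\colon\mu_m\to Z$ is equivariant, then $h$ is the residue of the image under $h$ of the Kummer class of a uniformizer.
\item[(C3)] (Faddeev) A class in $H^i(F,Z)$ whose residue vanishes at every closed point of $\bbA^1_K$ comes from $H^i(K,Z)$.
\end{itemize}

\section{Additive polynomials}\label{sec:additive}

The polynomial $\lambda$ in the next lemma is, up to a Frobenius twist, the adjoint introduced by Ore \cite{Ore}. The pairing is that of Elkies \cite{El} and Poonen \cite{Poo}; see also \cite{FM}. We give the short proof, since we need the exact formula.

\begin{lemma}\label{lem:additive}
Let $K$ be a perfect field of characteristic $p>0$ and let $L/K$ be a finite Galois extension with group $\Gamma$. Let $V\subseteq L$ be a $\Gamma$-stable $\bbF_p$-subspace of finite dimension $n\geq1$. Then there are additive polynomials $\lambda\in K[t]$ and $x_v\in L[t]$, $v\in V$, with the following properties.
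\begin{enumerate}
\item\label{add:eq} We have $x_v^p-x_v=v\lambda$ and $\sigma(x_v)=x_{\sigma v}$ for all $v\in V$ and $\sigma\in\Gamma$.
\item\label{add:roots} The polynomial $\lambda$ is separable, and its set of roots $W$ lies in $L$. For $v\neq0$, the roots of $x_v$ are simple and lie in $W$.
\item\label{add:pair} The map $(v,w)\mapsto x_v(w)$ is a perfect $\Gamma$-invariant pairing $V\times W\to\bbF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $P(Y)=\prod_{v\in V}(Y-v)$ is additive, separable and $\Gamma$-invariant. So $P(Y)=\sum_{k=0}^nb_kY^{p^k}$ with $b_k\in K$, $b_n=1$ and $b_0\neq0$. Define $\lambda_j\in K$ by $\lambda_j^{p^{n-j}}=b_{n-j}$, and put
\[
\lambda=\sum_{j=0}^n\lambda_jt^{p^j},\qquad
x_v=-\sum_{j=0}^{n-1}\ \sum_{i=0}^{n-j-1}\bigl(v\lambda_jt^{p^j}\bigr)^{p^i}.
\]
The inner sums telescope in $x_v^p-x_v$, and we get
\[
x_v^p-x_v=\sum_{j=0}^n\Bigl(v\lambda_jt^{p^j}-\bigl(v\lambda_jt^{p^j}\bigr)^{p^{n-j}}\Bigr)
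=v\lambda-P(v)t^{p^n}=v\lambda .
\]
The formula for $x_v$ shows that $v\mapsto x_v$ is $\bbF_p$-linear and commutes with $\Gamma$. This proves \eqref{add:eq}.

We have $\lambda'=1$ and $\deg\lambda=p^n$, so $W$ is an $\bbF_p$-space of dimension $n$. For $v\neq0$ we have $x_v'=-v\neq0$, so the roots of $x_v$ are simple. By \eqref{add:eq} they lie in $W$, and $x_v(w)\in\bbF_p$ for all $w\in W$. Since $\deg x_v<p^n$, the polynomial $x_v$ does not vanish on all of $W$. Hence the pairing is perfect. Finally, $x_{\rho v}(\rho w)=x_v(w)$ for all $\rho\in\Gal(K)$. For $\rho\in\Gal(L)$ this gives $\rho w=w$, so $W\subseteq L$.
\end{proof}

We shall apply the lemma to a space that has a basis of $m$-th powers.

\begin{lemma}\label{lem:powers}
Let $K$ be an infinite field of characteristic $p>0$, let $L/K$ be a finite Galois extension with group $\Gamma$, and let $d,m\geq1$. Then there are $u_1,\ldots,u_d\in L$ such that the $d|\Gamma|$ elements $\sigma(u_i)^m$ are linearly independent over $\bbF_p$.
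\end{lemma}

\begin{proof}
Let $Q$ be the product of the polynomials $\sum c_{\sigma,i}X_{\sigma,i}^m$ over all nonzero families $(c_{\sigma,i})$ in $\bbF_p$. Then $Q\neq0$. Let $(e_j)$ be a basis of $L/K$. The matrix $(\sigma(e_j))$ is invertible, so $Q$ remains nonzero after the substitution $X_{\sigma,i}=\sum_j\sigma(e_j)Y_{j,i}$. As $K$ is infinite, the resulting polynomial is nonzero at some point $(y_{j,i})$ with coordinates in $K$. Take $u_i=\sum_je_jy_{j,i}$.
\end{proof}

\section{Kernels of order prime to the characteristic}\label{sec:tame}

This section proves the main case of Theorem~\ref{thm:lifting}.

\begin{proposition}\label{prop:tame}
Theorem~\ref{thm:lifting} holds if $N$ is an $\ell$-group of class at most two, for a prime $\ell\neq p$.
\end{proposition}

By Remark~\ref{rem:perfect} we may assume that $K$ is perfect. We may also assume that $N\neq1$. Let $m$ be the exponent of $N$. Put
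\[
Z=[N,N],\qquad A=N/Z,\qquad F=K(t).
\]
Then $Z$ is central in $N$. The group $\Gal(K)$ acts on $N$ by conjugation through $\theta_0$, and so does the absolute Galois group of any extension of $K$. If $c\colon\Gal(F)\to N$ is a cocycle, then $\rho\mapsto c(\rho)\,\theta_0(\res\rho)$ is a homomorphism to $E$. We may translate $t$ by an element of $K$. Hence it suffices to find a class $b\in H^1(F,N)$ such that
\begin{itemize}
\item[(B1)] $b$ is trivial over $K((t-w_1))$ for some $w_1\in K$, and
\item[(B2)] a cocycle representing $b$ maps $\Gal(K_s(t))$ onto $N$.
\end{itemize}

\subsection{Enlarging the splitting field}

Choose a finite Galois extension $L_0/K$ that contains the fixed field of $\ker\theta_0$ and all $m$-th roots of all elements of $\bbF_p^\times$. In particular $\Gal(L_0)$ acts trivially on $N$ and on $\mu_m$.

\begin{lemma}\label{lem:deep}
There is a finite Galois extension $L/K$ containing $L_0$ with the following property. If the restriction of $\sigma\in\Gal(L/K)$ to $L_0$ has order $\ell$, then the order of $\sigma$ is divisible by $\ell m$.
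\end{lemma}

\begin{proof}
Let $X$ be the set of all $\rho\in\Gal(K)$ whose restriction to $L_0$ has order $\ell$. It is compact. For $\rho\in X$, the Sylow $\ell$-subgroup of the closed group generated by $\rho$ is non-trivial. It is infinite, because $\Gal(K)$ is torsion-free in positive characteristic by the Artin--Schreier theorem. So there is a finite Galois extension $L_\rho/K$ on which $\rho$ has order divisible by $\ell m$. The same holds for every element of the open set $\rho\Gal(L_\rho)$. Finitely many of these sets cover $X$. Let $L$ be the compositum of $L_0$ and the corresponding fields $L_\rho$.
\end{proof}

We fix such a field $L$ and put $\Gamma=\Gal(L/K)$.

\subsection{A Kummer class}

Let $d$ be the number of elements in some generating set of $A$, and let $\Omega=\Gamma\times\{1,\ldots,d\}$. The group $\Gamma$ acts freely on $\Omega$ by left multiplication. Choose $u_1,\ldots,u_d$ as in Lemma~\ref{lem:powers}. For $\omega=(\sigma,i)$ put $u_\omega=\sigma(u_i)$. Apply Lemma~\ref{lem:additive} to the space $V$ with basis $(u_\omega^m)_{\omega\in\Omega}$, and write $x_\omega$ for the polynomial attached to $u_\omega^m$. Then
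\begin{equation}\label{eq:main}
x_\omega^p-x_\omega=u_\omega^m\lambda,\qquad\sigma(x_\omega)=x_{\sigma\omega},
\end{equation}
and the map
\begin{equation}\label{eq:grid}
W\to\bbF_p^{\Omega},\qquad w\mapsto(x_\omega(w))_{\omega\in\Omega},
\end{equation}
is a $\Gamma$-equivariant bijection. Let $w_1\in W$ be the point that corresponds to $(1,\ldots,1)$. It is fixed by $\Gamma$, so $w_1\in K$.

Let $F'$ be an extension of $F$. The group $\Gal(F')$ acts on families $y=(y_\omega)\in({F'_s}^{\times})^\Omega$ by $(\rho y)_{\rho\omega}=\rho(y_\omega)$. Put $T=\mu_m^\Omega$. The exact sequence
\[
1\to T\to({F'_s}^{\times})^\Omega\xrightarrow{\ m\ }({F'_s}^{\times})^\Omega\to1
\]
assigns a class $\delta(y)\in H^1(F',T)$ to each invariant family $y$. The map $\delta$ is a homomorphism that kills the $m$-th powers of invariant families.

The family $(x_\omega)$ is invariant under $\Gal(F)$, by \eqref{eq:main}. The module $T$ is free of rank $d$ over $(\bbZ/m\bbZ)[\Gamma]$, so there is an epimorphism of $\Gamma$-modules $\pi\colon T\to A$. We define
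\[
\xi=\delta\bigl((x_\omega)\bigr)\in H^1(F,T),\qquad a=\pi_*\xi\in H^1(F,A).
\]

\begin{lemma}\label{lem:onto}
The restriction of $a$ to $\Gal(K_s(t))$ is an epimorphism onto $A$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$. By \eqref{eq:grid} there is a point of $W$ at which $x_\omega$ vanishes and all other $x_{\omega'}$ take the value $1$. This zero is simple. Hence the $x_\omega$ generate a free $\bbZ/m\bbZ$-submodule of rank $|\Omega|$ in $K_s(t)^\times/(K_s(t)^\times)^m$. By Kummer theory, $\xi$ restricts to an epimorphism $\Gal(K_s(t))\to T$.
\end{proof}

\subsection{The branch points}

Fix $w\in W$. Let $\Gamma_w$ be its stabilizer in $\Gamma$, and let $F_w$ be the completion of $F$ at the closed point below $w$. Since $\lambda$ is a uniformizer there, we have
\[
F_w=K(w)((\lambda)),\qquad LF_w=L((\lambda)),\qquad\Gal(LF_w/F_w)=\Gamma_w .
\]
Put $\eps_\omega=1$ if $x_\omega(w)=0$, and $\eps_\omega=0$ otherwise. The function $\eps$ is constant on the $\Gamma_w$-orbits in $\Omega$. So the homomorphism
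\[
j_w\colon\mu_m\to T,\qquad j_w(\zeta)=(\zeta^{\eps_\omega})_{\omega\in\Omega},
\]
is $\Gamma_w$-equivariant. Let $[\lambda]\in H^1(F_w,\mu_m)$ be the Kummer class of $\lambda$.

\begin{lemma}\label{lem:local}
The restriction of $\xi$ to $F_w$ equals $(j_w)_*[\lambda]$.
\end{lemma}

\begin{proof}
Put $z_\omega=x_\omega/\lambda^{\eps_\omega}\in L((\lambda))$. This family is invariant under $\Gal(F_w)$. If $\eps_\omega=0$, then $z_\omega$ is a unit whose residue lies in $\bbF_p^\times$. If $\eps_\omega=1$, then \eqref{eq:main} gives
\[
z_\omega=\frac{u_\omega^m}{x_\omega^{p-1}-1},
\]
which is a unit with residue $-u_\omega^m$. In both cases the residue is an $m$-th power in $L$, by the choice of $L_0$. By Hensel's lemma, $z_\omega=y_\omega^m$ for some $y_\omega\in L((\lambda))$.

Choose $y_\omega$ for one $\omega$ in each $\Gamma_w$-orbit, and set $y_{\sigma\omega}=\sigma(y_\omega)$ for $\sigma\in\Gamma_w$. This is well defined because the action on $\Omega$ is free. Thus $(z_\omega)$ is the $m$-th power of an invariant family. It follows that over $F_w$ we have $\xi=\delta((\lambda^{\eps_\omega}))=(j_w)_*[\lambda]$.
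\end{proof}

\begin{lemma}\label{lem:inertia}
The homomorphism $\pi j_w\colon\mu_m\to A$ lifts to a $\Gamma_w$-equivariant homomorphism $\mu_m\to N$.
\end{lemma}

\begin{proof}
Let $\bar\Gamma_w$ be the image of $\Gamma_w$ in $\Gal(L_0/K)$. The action of $\Gamma_w$ on $N$ and on $\mu_m$ factors through $\bar\Gamma_w$.

Suppose first that $\ell$ does not divide $|\bar\Gamma_w|$. Since $N$ has exponent $m$, the map $\pi j_w$ lifts to a homomorphism $\mu_m\to N$. Since $Z$ is central, the set of all such lifts is a torsor under the $\ell$-group $\Hom(\mu_m,Z)$, with a compatible action of $\bar\Gamma_w$. The group $H^1(\bar\Gamma_w,\Hom(\mu_m,Z))$ vanishes because the orders are coprime. So one of the lifts is equivariant.

Suppose now that $\ell$ divides $|\bar\Gamma_w|$. We show that $\pi j_w$ is trivial, so that the trivial homomorphism lifts it. Choose $\sigma\in\Gamma_w$ whose restriction to $L_0$ has order $\ell$, and put $\tau=\sigma^\ell$. Then $\tau$ acts trivially on $A$ and on $\mu_m$. By Lemma~\ref{lem:deep} its order is divisible by $m$.

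Let $\pi_\omega\colon\mu_m\to A$ be the restriction of $\pi$ to the factor indexed by $\omega$. The equivariance of $\pi$ gives $\pi_{\tau\omega}=\pi_\omega$. We have
\[
\pi j_w=\prod_{\eps_\omega=1}\pi_\omega ,
\]
and the index set is a union of free $\langle\tau\rangle$-orbits. The orbit of $\omega$ contributes $\pi_\omega^{\ord\tau}$, which is trivial.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
We first show that $\Delta(a)\in H^2(F,Z)$ has residue zero at each closed point $\pfrak$ of $\bbA^1_K$.

If $\pfrak$ does not divide $\lambda$, then all $x_\omega$ are units above $\pfrak$, by Lemma~\ref{lem:additive}\eqref{add:roots}. Their $m$-th roots lie in an unramified extension of $F_\pfrak$. So over $F_\pfrak$ the class $a$ is inflated from $k_\pfrak$, and the same is true of $\Delta(a)$. Its residue vanishes by (C2).

If $\pfrak$ lies below $w\in W$, let $\iota\colon\mu_m\to N$ be the lift given by Lemma~\ref{lem:inertia}. By Lemma~\ref{lem:local}, the class $\iota_*[\lambda]\in H^1(F_w,N)$ lifts the restriction of $a$. So $\Delta(a)$ vanishes over $F_w$, by (C1).

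By (C3), $\Delta(a)$ comes from a class in $H^2(K,Z)$. We have just seen that this class vanishes over $F_{w_1}=K((t-w_1))$. By (C2) it is zero. Hence $a$ lifts to a class $b'\in H^1(F,N)$.

At $w_1$ all $\eps_\omega$ are zero, so $a$ is trivial over $F_{w_1}$ by Lemma~\ref{lem:local}. By (C1), the restriction of $b'$ to $F_{w_1}$ is the image of a class $z_1\in H^1(F_{w_1},Z)$. By (C2), the group $H^1(F_{w_1},Z)$ is generated by $H^1(K,Z)$ and by the classes $h_*[t-w_1]$, where $h\colon\mu_m\to Z$ is $\Gal(K)$-equivariant. All of these classes are defined over $F$. So $z_1$ is the restriction of some $z\in H^1(F,Z)$.

The class $b=z^{-1}b'$ lifts $a$ and satisfies (B1). By Lemma~\ref{lem:onto}, the image of $\Gal(K_s(t))$ under a cocycle for $b$ is a subgroup of $N$ that maps onto $A$. Since $Z$ lies in the Frattini subgroup of $N$, this subgroup is $N$. This is (B2).
\end{proof}

\begin{remark}
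Let $C$ be the curve $y^m=x^p-x$. Equation~\eqref{eq:main} exhibits a rational curve through the general point of $C^\Omega/\mu_m$, where $\mu_m$ acts diagonally on the coordinates $y$. Equivalently, the single twist $\lambda y^m=x^p-x$ over $L(t)$ contains all the points $(x_\omega,u_\omega)$. Phenomena of this kind are familiar in positive characteristic, from Shioda's unirational surfaces of general type \cite{Sh} and from the failure of uniform bounds for rational points on curves \cite{CUV}.
\end{remark}

\begin{remark}\label{rem:limits}
The proof does not continue to class three. A second step would need the conclusion of Lemma~\ref{lem:local} for $b$ in place of $\xi$. But over $F_w$ the class $b$ differs from $\iota_*[\lambda]$ by an element of $H^1(F_w,Z)$, and we control this element only at $w_1$. In characteristic zero we have no substitute for Lemma~\ref{lem:additive}.
\end{remark}

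\section{Normal $p$-subgroups}\label{sec:wild}

The passage to general kernels uses standard Artin--Schreier theory. Recall that $\cd_p\Gal(F)\leq1$ for every field $F$ of characteristic $p$ \cite[Chapter~II, \S2.2]{SeG}.

\begin{lemma}\label{lem:approx}
Let $F=K(t)$ have characteristic $p>0$. Let $P$ be a finite $\bbF_p[\Gal(F)]$-module and let $S$ be a finite set of primes of $K[t]$. Then $H^1(F,P)\to\prod_{\pfrak\in S}H^1(F_\pfrak,P)$ is surjective.
\end{lemma}

\begin{proof}
The functor $H^1$ is right exact on $p$-torsion modules, over $F$ and over each $F_\pfrak$. So we may assume that $P=\bbF_p[\Gal(F'/F)]$ for a finite Galois extension $F'/F$. By Shapiro's lemma the map becomes
\[
F'/\wp(F')\to\prod_{\qfrak}F'_\qfrak/\wp(F'_\qfrak),
\]
where $\wp(x)=x^p-x$ and $\qfrak$ runs over the primes above $S$. Each $\wp(F'_\qfrak)$ is open by Hensel's lemma, so weak approximation gives the result.
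\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We may assume that $E=N\cdot\im\theta_0$, so that $N$ is normal in $E$. We use induction on $|O_p(N)|$.

Suppose that $O_p(N)=1$. Then $N$ is the product of its Sylow subgroups $N_1,\ldots,N_r$. Each is normal in $E$, has order prime to $p$, and has class at most two. Let $\theta$ be a lifting of $\theta_0$ with geometric group $N_1\cdots N_{i-1}$; for $i=1$ take $\theta_0\circ\res$. Apply Proposition~\ref{prop:tame} over the field $K(t)$ to $\theta$ and $N_i$. Then Lemma~\ref{lem:compose} gives a lifting of $\theta_0$ with geometric group $N_1\cdots N_i$. After $r$ steps we reach $N$.

Suppose that $O_p(N)\neq1$. Let $P$ be a minimal normal subgroup of $E$ contained in $O_p(N)$. It is elementary abelian. By induction, $\theta_0$ modulo $P$ has a lifting $\bar\theta\colon\Gal(F)\to E/P$ with geometric group $N/P$, where $F=K(t)$. Since $\cd_p\Gal(F)\leq1$, there is a homomorphism $\theta'\colon\Gal(F)\to E$ that reduces to $\bar\theta$. The homomorphisms with this reduction are the products $c\,\theta'$, where $c$ is a cocycle with values in $P$. The same holds over each completion of $F$.

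We prescribe two local homomorphisms. At $t=0$ we take $\theta_0\circ\res$. Next choose a prime $\pfrak\neq(t)$ that splits completely in the fixed field of $\ker\bar\theta$. There are infinitely many, by Euclid's argument applied to the values of the minimal polynomial of an integral primitive element. At $\pfrak$ we take a homomorphism $\Gal(F_\pfrak)\to P$ that maps the inertia group onto $P$. One is given by the equations $y^p-y=\varpi^{-j}$, where $\varpi$ is a uniformizer and $j$ runs over $\dim P$ distinct positive integers prime to $p$.

By Lemma~\ref{lem:approx} there is a cocycle $c$ such that $\theta=c\,\theta'$ restricts to both local homomorphisms, up to conjugation by $P$. After a conjugation, $\theta$ is a lifting of $\theta_0$. Its geometric group contains $P$, because inertia groups lie in $\Gal(K_s(t))$, and reduces to $N/P$. So it is $N$.
\end{proof}

Combining the theorem over $K(t)$ with Lemma~\ref{lem:compose}, we get the form used in the applications.

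\begin{corollary}\label{cor:step}
Let $K$ be an infinite field of characteristic $p>0$. Let $\theta$ be a lifting of $\theta_0\colon\Gal(K)\to E$ with geometric group $N_1$. Let $N_2\leq E$ have class two modulo $p$ and be normalized by $\im\theta$. Then $\theta_0$ has a lifting with geometric group $N_2N_1$.
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Hilbertian and fully Hilbertian fields}

\begin{proof}[Proof of Theorem~\ref{IT:hilbertian}]
A Hilbertian field is infinite. So Theorem~\ref{IT:main} gives a Galois extension $M/K(t)$ with group $N\rtimes G$ such that $M\cap K_s=L$ and restriction to $L$ is the projection onto $G$. Any specialization of $t$ that preserves the Galois group gives a solution.

In the terminology of \cite{BP}, the embedding problem is rational. By \cite[\S2.3]{BP}, a non-trivial finite rational embedding problem over a fully Hilbertian field has $|K|$ solutions whose solution fields are linearly disjoint over $L$. The Galois group of their compositum is the fiber product of $|K|$ copies of $N\rtimes G$ over $G$. This is $N^{|K|}\rtimes G$.
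\end{proof}

A $K$-variety $X$ is of \textbf{Hilbert type} if $X(K)$ is not covered by a proper closed subset together with the images of the $K$-points of finitely many integral separable covers of degree at least two. Rational varieties over Hilbertian fields are of Hilbert type. The varieties in the next result need not be rational, even over an algebraically closed field, since Saltman's counterexamples to Noether's problem \cite{Sa} have class two. The deduction follows Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{corollary}\label{cor:HP}
Let $K$ be a Hilbertian field of characteristic $p>0$. Let $\mathcal N$ be a finite \'etale $K$-subgroup of $\GL_n$ such that $\mathcal N(K_s)$ has class two modulo $p$. Then $X=\GL_n/\mathcal N$ is of Hilbert type.
\end{corollary}

\begin{proof}
Put $N=\mathcal N(K_s)$, and apply Theorem~\ref{thm:lifting} to $\Gal(K)\to\Aut(N)\leq N\rtimes\Aut(N)$. We get a geometrically integral $\mathcal N$-torsor $C$ over an open subset $U$ of $\bbA^1_K$. The variety $Y=(\GL_n\times C)/\mathcal N$ is a $\GL_n$-torsor over $U$, so it is rational by Hilbert's Theorem~90. The geometric fibers of $Y\to X$ are isomorphic to $C$, so $K(Y)/K(X)$ is regular. Therefore an integral separable cover of $X$ pulls back, over a dense open subset of $Y$, to an integral cover of the same degree. If $X$ were not of Hilbert type, then neither would $Y$ be.
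\end{proof}

\subsection{The Beckmann--Black conjecture}

\begin{proof}[Proof of Theorem~\ref{IT:BB}]
Write $E=N_1\cdots N_r$, with each $N_i$ normal and of class two modulo $p$. A Galois extension of $K$ with group $E$ is given by an epimorphism $\theta_0\colon\Gal(K)\to E$. Start from the lifting $\theta_0\circ\res$ and apply Corollary~\ref{cor:step} $r$ times. We get a lifting with geometric group $E$. It defines a regular extension of $K(t)$ with group $E$ that specializes at $t=0$ to the given extension.

A group is $3$-Engel if and only if the normal closure of each element has class at most two \cite{KK}. So the theorem applies to these groups, which include all groups of class at most three.
\end{proof}

\subsection{Solvable kernels}

\begin{proof}[Proof of Theorem~\ref{IT:solvable}]
We show by induction on $|E|$ that some weak solution has a lifting with geometric group $N$. Let $\Phi$ be the Frattini subgroup of $E$.

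Suppose that $N\leq\Phi$. Then $N$ is nilpotent, so it has class two modulo $p$ by (a). Every prime divisor of $|E|$ divides $|E/\Phi|$, and hence divides $|G|$. By (b), $\cd_\ell\Gal(K)\leq1$ for all $\ell$ dividing $|N|$. So there is a weak solution, and Theorem~\ref{thm:lifting} applies.

Suppose that $N\not\leq\Phi$. Put $R=N\cap\Phi$, and let $M/R$ be a minimal normal subgroup of $E/R$ contained in $N/R$. It is an $\ell$-group for some prime $\ell$, possibly $p$. Let $Q$ be a Sylow $\ell$-subgroup of $M$, so that $M=RQ$. By the Frattini argument, $E$ is generated by $R$ and the normalizer of $Q$. Since $R\leq\Phi$, the group $Q$ is normal in $E$. Since $Q\not\leq\Phi$, there is a proper subgroup $H$ with $E=QH$.

The embedding problem $H\to G$ has kernel $H\cap N$ and satisfies (a) and (b). By induction, one of its weak solutions has a lifting with geometric group $H\cap N$. The group $Q$ has class two modulo $p$. So Corollary~\ref{cor:step} gives a lifting with geometric group $Q(H\cap N)=N$.
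\end{proof}

\end{document}
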